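\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\lj}{[\![}
\newcommand{\rj}{]\!]}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convergence of Two-Phase Flows with Phase Transitions]
{Exponential Convergence of Incompressible Two-Phase Flows with Phase Transitions and Variable Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss, Shimizu, Simonett and Wilke showed that an incompressible two-phase flow with phase transitions and temperature-dependent surface tension converges to an equilibrium if it stays free of singularities and has a stable equilibrium in its limit set. We remove the second hypothesis and obtain an exponential rate in the state manifold. In the presence of kinetic undercooling we also weaken the first. Every global solution whose interface has bounded curvature, and whose temperature stays in a compact part of the admissible range, converges exponentially in the energy norm to a state of rest made up of equal balls. No bound on the velocity or on derivatives of the temperature is assumed, and the interface may come arbitrarily close to itself and to the wall.
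\end{abstract}

\maketitle

\section{Introduction}
Consider two phases of a fluid filling a bounded $C^3$-domain $\Omega\subset\R^n$, $n\ge2$. They occupy open sets $\Omega_1(t)$ and $\Omega_2(t)$, and are separated by the closed hypersurface $\Gamma(t)=\pd\Omega_1(t)\subset\Omega$, which has $m\ge1$ components. The densities $\rho_1,\rho_2$ are positive constants with $\rho_1\ne\rho_2$.

We write $u$, $\pi$, $\theta$ for velocity, pressure and absolute temperature, $D(u)$ for the symmetric part of $\nabla u$, and $T=2\mu(\theta)D(u)-\pi I$ for the stress. On the interface, $\nu$ is the normal pointing into $\Omega_2$, $P_\Gamma=I-\nu\otimes\nu$, $L_\Gamma=-\nabla_\Gamma\nu$, and $H=-\dv_\Gamma\nu$. Further, $V$ is the normal velocity, $u_\Gamma=P_\Gamma u+V\nu$, $j$ is the phase flux, and $\lj v\rj=v_2-v_1$ is the difference of the traces of $v$. The free energies $\psi=\psi_1,\psi_2$ of the phases and the surface tension $\sigma$ are functions of $\theta$. They determine entropies, internal energies, heat capacities and latent heats by
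\begin{align*}
\eta&=-\psi', & \epsilon&=\psi+\theta\eta, & \kappa&=\epsilon', & l&=\theta\lj\psi'\rj,\\
\eta_\Gamma&=-\sigma', & \epsilon_\Gamma&=\sigma+\theta\eta_\Gamma, & \kappa_\Gamma&=\epsilon_\Gamma', & l_\Gamma&=\theta\sigma'.
\end{align*}
The heat conductivities are $d$ and $d_\Gamma$, and $\gamma$ is the coefficient of kinetic undercooling. The phase index is usually suppressed.

The following problem was introduced by Pr\"uss, Shimizu, Simonett and Wilke \cite{PSSW}.

\medskip\noindent
In $\Omega\setminus\Gamma(t)$:
\begin{equation}\label{bulk}
\begin{aligned}
&\rho(\pd_tu+u\cdot\nabla u)-\dv T=0,\qquad \dv u=0,\\
&\rho\kappa(\theta)(\pd_t\theta+u\cdot\nabla\theta)-\dv(d(\theta)\nabla\theta)=2\mu(\theta)|D(u)|^2 .
\end{aligned}
\end{equation}
On $\Gamma(t)$, with $D/Dt$ the derivative along $u_\Gamma$:
\begin{equation}\label{interface}
\begin{aligned}
&\lj u\rj=\lj1/\rho\rj j\nu,\qquad \lj\theta\rj=0,\qquad V=u\cdot\nu-j/\rho,\\
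&\lj1/\rho\rj j^2\nu-\lj T\nu\rj=\sigma(\theta)H\nu+\sigma'(\theta)\nabla_\Gamma\theta,\\
&\kappa_\Gamma\frac{D\theta}{Dt}-\dv_\Gamma(d_\Gamma\nabla_\Gamma\theta)
 =\lj d\,\pd_\nu\theta\rj+lj+\gamma j^2+l_\Gamma\dv_\Gamma u_\Gamma,\\
&\lj\psi(\theta)\rj+\lj1/2\rho^2\rj j^2-\lj T\nu\cdot\nu/\rho\rj=-\gamma(\theta)j .
\end{aligned}
\end{equation}
On $\pd\Omega$ both $u$ and the normal derivative of $\theta$ vanish. The temperature ranges in $(0,\theta_c)$, where $\theta_c$ is the zero of $\sigma$. We keep the assumptions of \cite{PSSW}.

\medskip\noindent
{\bf a) Regularity.} $\mu,d,d_\Gamma,\gamma\in C^2(0,\theta_c)$ and $\psi,\sigma\in C^3(0,\theta_c)$.

\smallskip\noindent
{\bf b) Signs.} $\kappa,\kappa_\Gamma,\mu,d,d_\Gamma,\sigma>0$ and $\gamma\ge0$ in $(0,\theta_c)$.

\medskip
Fix $p>n+2$. The state manifold $\cSM$ consists of all $(u,\theta,\Gamma)$ with $(u,\theta)\in W_p^{2-2/p}(\Omega\setminus\Gamma)^{n+1}$, $\Gamma\in W_p^{3-2/p}$ and $0<\theta<\theta_c$ which satisfy the natural compatibility conditions. These are $\dv u=0$, the conditions on $\pd\Omega$, $P_\Gamma\lj u\rj=0$, $\lj\theta\rj=0$, and the tangential part of the second line of \eqref{interface}. By \cite{PSSW} the problem generates a local semiflow on $\cSM$. A {\em solution} always means an $L_p$-solution in the sense of that paper, on its maximal interval $[0,t_*)$. The main result on large solutions, \cite[Theorem 6.2]{PSSW}, assumes that on $[0,t_*)$
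\begin{itemize}
\item[(i)] $u(t)$ and $\theta(t)$ are bounded in $W_p^{2-2/p}$, and $\Gamma(t)$ is bounded in $W_p^{3-2/p}$;
\item[(ii)] the {\em uniform ball condition} holds: for some $r_0>0$, every point of $\Gamma(t)$ is touched by a ball of radius $r_0$ in $\Omega_1(t)$ and by one in $\Omega_2(t)$;
\item[(iii)] $0<\theta_-\le\theta\le\theta_+<\theta_c$ for some constants $\theta_\pm$.
\end{itemize}
It states that $t_*=\infty$, that the limit set consists of equilibria, and that the solution converges {\em if} one of these equilibria has a connected interface, that is, if it is stable. Under (ii) the limit interfaces have $m$ components, so this gives convergence only for $m=1$. The same proviso appears for constant surface tension in \cite{PSW13} and \cite{PSZ13}; see \cite{PS16} for a comprehensive account of the theory. For $m\ge2$ the equilibria are saddle points of the entropy, and the local results \cite[Theorem 5.1]{PSSW} and \cite{PSZ09} concern solutions which are known to stay near one of them. For the related Stefan problem, which has no flow, a convergence statement under a priori bounds of the above type is contained in \cite{PSW11}.

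We show in Theorem \ref{strong} that (i)--(iii) imply convergence in $\cSM$ at an exponential rate, for every $m$. This follows from our main result, Theorem \ref{main}, which needs much less. It concerns global solutions satisfying (iii) and
\begin{itemize}
\item[(K)] $|L_{\Gamma(t)}|\le K$ on $\Gamma(t)$ for all $t\ge0$, with some constant $K$;
\item[(U)] $\gamma>0$ on $[\theta_-,\theta_+]$, or (ii) holds.
\end{itemize}
For these, $u$ and $\theta$ converge exponentially in $L_2$, and the components of $\Gamma(t)$ converge exponentially in $C^{1+\alpha}$ to spheres of equal radius. The spheres are allowed to touch each other and $\pd\Omega$. Thus for global solutions with kinetic undercooling, (i) and (ii) can both be replaced by a curvature bound. In this situation the orbit is not known to be relatively compact in $\cSM$, and the limit need not belong to $\cSM$, so linearization is not available.

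Exponential convergence to possibly tangent balls is known for flat flow solutions of the volume preserving mean curvature flow and of the Mullins--Sekerka flow in two and three dimensions, even without curvature bounds; see \cite{JMPS,JMOS}. Those are gradient flows whose dissipation controls the oscillation of $H$. Here the entropy production vanishes at every state with $u=0$ and constant $\theta$, whatever the shape of $\Gamma$. We therefore add a small multiple of $\int\rho u\cdot w\,dx$ to the entropy, with a field $w$ depending on $\Gamma$. Such cross terms are a familiar device for damped second order gradient systems \cite{HJ}. The work lies in the construction of $w$. It has to act on one sheet of $\Gamma$ even if other sheets are arbitrarily close, and its time derivative has to be estimated when $V$ is controlled only in $L_2$. This is done in Lemma \ref{corrector}.

\section{Total Entropy and Its Production}
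In Sections 2--5 we fix a global solution satisfying (iii), (K) and (U). Positive constants $c,C$ may depend on the solution but not on $t$. We write $|\cdot|_2$ and $|\cdot|_\Gamma$ for the norms of $L_2(\Omega\setminus\Gamma(t))$ and $L_2(\Gamma(t))$. Derivatives of functions which jump across $\Gamma$ are taken in the phases.

We recall the regularity of solutions from \cite[Section 3]{PSSW}. Locally in time, $\Gamma(t)$ is a normal graph over a fixed smooth hypersurface, with height in $C(J;C^2)\cap C^1(J;C^1)$. After the associated Hanzawa transform, $u$ and $\theta$ belong to $H^1_p(J;L_p)\cap L_p(J;H^2_p)\subset C(J;C^1)$ and $\pi$ belongs to $L_p(J;H^1_p)$ in each phase. In particular, the topology of the phases does not change.

\medskip\noindent
{\bf (a)} By \cite[Sections 1, 2]{PSSW}, the total mass and the total energy
$$
{\sf E}=\int_\Omega\rho\big(|u|^2/2+\epsilon(\theta)\big)dx+\int_\Gamma\epsilon_\Gamma(\theta)\,d\Gamma
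$$
are conserved. The total entropy $\Phi=\int_\Omega\rho\eta(\theta)\,dx+\int_\Gamma\eta_\Gamma(\theta)\,d\Gamma$ satisfies $d\Phi/dt=\delta^2$, where $\delta=\delta(t)\ge0$ is defined by
$$
\delta^2=\int_\Omega\Big(\frac{2\mu}{\theta}|D(u)|^2+\frac{d}{\theta^2}|\nabla\theta|^2\Big)dx
+\int_\Gamma\Big(\frac{d_\Gamma}{\theta^2}|\nabla_\Gamma\theta|^2+\frac\gamma\theta j^2\Big)d\Gamma .
$$
Since $\rho_1\ne\rho_2$, the volumes of the phases are constant. As $\sigma$ is positive and strictly concave, $\epsilon_\Gamma=\sigma-\theta\sigma'$ is positive. Hence (iii) and conservation of energy bound $|\Gamma(t)|$ and $|u(t)|_2$, and then also $\Phi$. We obtain
\begin{gather}
|\Gamma(t)|+|u(t)|_2\le C,\qquad \int_0^\infty\delta^2\,dt<\infty,\label{apriori}\\
|D(u)|_2+|\nabla\theta|_2+|\nabla_\Gamma\theta|_\Gamma+|\gamma^{1/2}j|_\Gamma\le C\delta.\label{diss}
\end{gather}

\medskip\noindent
{\bf (b)} A {\em patch} is a subset of $\Gamma(t)$ which, in orthonormal coordinates $x=(x',x_n)$, is a graph $x_n=f(x')$ over a ball $B'\subset\R^{n-1}$ with $|\nabla f|\le1$. By (K), $|\nabla^2f|\le C$ for every patch. There is $r_1>0$ such that every point of $\Gamma(t)$ is the center of a patch of radius $r_1$ with $|\nabla f|\le1/2$. By the area bound, a bounded number of these patches cover $\Gamma(t)$; see \cite[Section 2]{Br}. No separation of different patches is involved here.

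Extending functions to $\R^n$ and using the trace theorem on each patch, we get
\begin{equation}\label{trace}
|v|_\Gamma\le C|v|_{H^1(\Omega)},\qquad v\in H^1(\Omega).
\end{equation}
Let $\bar\theta(t)$ be the mean of $\theta$ over $\Omega$. As $\lj\theta\rj=0$, Poincar\'e's inequality gives
\begin{equation}\label{theta}
|\theta-\bar\theta|_2+|\theta-\bar\theta|_\Gamma\le C\delta .
\end{equation}
Moreover, for each line $\Lambda$ with unit direction $e$,
\begin{equation}\label{cross}
\sum_{x\in\Lambda\cap\Gamma(t)}|\nu(x)\cdot e|\le C .
\end{equation}
It suffices to check this for one patch. Restricted to the relevant bounded segment of $\Lambda$, the function $g=x_n-f(x')$ satisfies $|g'|+|g''|\le C$, and $|\nu\cdot e|\le|g'|$ at its zeros. By Rolle's theorem, the sum of $|g'|$ over the zeros is at most $\sup|g'|+\int|g''|$.

\medskip\noindent
{\bf (c)} Next we estimate the velocity by $\delta$. The following lemma is the only place where (U) is used.

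\begin{lem}\label{flux}
We have $|j|_\Gamma\le C\delta$.
\end{lem}
\begin{proof}
If $\gamma>0$ on $[\theta_-,\theta_+]$, this is part of \eqref{diss}. Assume (ii). Then the components of $\Gamma(t)$ have distance at least $2r_0$ from each other and from $\pd\Omega$. The components $U$ of $\Omega\setminus\Gamma(t)$ have boundary charts of uniform size and are John domains with uniform constants. So Korn's inequality (see \cite{ADM}) and the trace theorem provide rigid motions $v_U$ with
$$|u-v_U|_{L_2(\pd U)}\le C|D(u)|_2\le C\delta .$$
Let $v=Ax+b$ with $A$ skew, and let $\Sigma$ be a component of $\Gamma(t)$ or of $\pd\Omega$. It bounds a bounded region $O$ with $|O|\ge c$. For $\alpha\ne\beta$ the divergence theorem gives
$$
\int_\Sigma(v_\alpha\nu_\beta-v_\beta\nu_\alpha)=\pm2A_{\alpha\beta}|O|,\qquad
\int_\Sigma x_\beta(b_\alpha\nu_\beta-b_\beta\nu_\alpha)=\pm b_\alpha|O| .
$$
The integrands depend only on the tangential parts of $v$ and $b$. Hence $|A|+|b|\le C|P_\Sigma v|_{L_2(\Sigma)}$. As $u=0$ on $\pd\Omega$, it follows that $|v_U|\le C\delta$ in $\Omega$ if $U$ is adjacent to $\pd\Omega$. As $P_\Gamma\lj u\rj=0$, it also follows that $|v_U-v_{U'}|\le C\delta$ for adjacent $U,U'$. Thus all $v_U$ are $O(\delta)$, and $|\lj u\rj|_\Gamma\le C\delta$.
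\end{proof}

Without (ii) there may be thin layers, in which Korn's constant degenerates. We use instead one-dimensional sections, as in the theory of functions of bounded deformation \cite{ACD}. Put $u^*=|u|$ in $\Omega\setminus\Gamma$, $u^*=\max(|u_1|,|u_2|)$ on $\Gamma$, and $u^*=0$ outside $\Omega$.

\begin{lem}\label{korn}
If $\Sigma$ is a graph with Lipschitz constant at most $1$ over a subset of a hyperplane, then $|u^*|_{L_2(\Sigma)}\le C\delta$, with $C$ independent of $\Sigma$. In particular,
$$|u|_2+|u_1|_\Gamma+|u_2|_\Gamma+|V|_\Gamma\le C\delta .$$
\end{lem}
\begin{proof}
Extend $u$ by zero and fix a unit vector $e$. For $z\in e^\perp$ let $M_e(z)$ be the supremum of $|u\cdot e|$ on $\Lambda=z+\R e$, both traces on $\Gamma$ included. For almost all $z$ this line meets $\Gamma$ transversally. Along it, $u\cdot e$ has derivative $D(u)e\cdot e$ and jumps of size $|\lj1/\rho\rj j\,\nu\cdot e|$. By the Cauchy--Schwarz inequality and \eqref{cross},
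$$
M_e(z)^2\le C\int_\Lambda|D(u)|^2+C\sum_{\Lambda\cap\Gamma}j^2 .
$$
The area formula and Lemma \ref{flux} yield $|M_e|_{L_2(e^\perp)}\le C\delta$.

In the coordinates of $\Sigma$, take a fixed basis of unit vectors $e$ which make an angle at most $\pi/8$ with $e_n$. For each of them the projection $\Sigma\to e^\perp$ is injective, with uniformly Lipschitz inverse. This proves the first claim. The others follow by applying it to parallel hyperplanes and to the patches, and from $V=u_1\cdot\nu-j/\rho_1$.
\end{proof}

\section{The Weak Momentum Balance}
\noindent
{\bf 1.} A field $w(t,x)$ is called {\em admissible} on a time interval if it is continuous on the closure of each space-time phase, its first derivatives in $t$ and $x$ are square integrable there locally in time, and
$$
\dv w=0\ \text{ in }\Omega\setminus\Gamma(t),\qquad P_\Gamma\lj w\rj=0\ \text{ on }\Gamma(t),\qquad w=0\ \text{ on }\pd\Omega .
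$$
We put $V_w=\lj\rho w\cdot\nu\rj/\lj\rho\rj$ and $j_w=\lj w\cdot\nu\rj/\lj1/\rho\rj$, so that $w\cdot\nu=V_w+j_w/\rho$ on both sides of $\Gamma$. Where $w$ is continuous, $V_w=w\cdot\nu$. For any piecewise regular field we define the subadditive quantity
\begin{align*}
\cN(w)={}&\Big|\int_\Omega\rho u\cdot\pd_tw\,dx\Big|+\int_\Omega|u|^2|\nabla w|\,dx\\
&+\delta\big(|\nabla w|_2+|w_1|_\Gamma+|w_2|_\Gamma\big)+\delta^2|w|_\infty .
\end{align*}

\begin{prop}\label{weak}
If $w$ is admissible, then $\int_\Omega\rho u\cdot w\,dx$ is locally absolutely continuous, and for almost all $t$
$$
\Big|\frac d{dt}\int_\Omega\rho u\cdot w\,dx-\sigma(\bar\theta)\int_\Gamma HV_w\,d\Gamma\Big|\le C\cN(w).
$$
\end{prop}
\begin{proof}
Let $F=ju-T\nu$ on either side of $\Gamma$. The transport theorem, \eqref{bulk}, and $j=\rho(u\cdot\nu-V)$ give
$$
\frac d{dt}\int_\Omega\rho u\cdot w\,dx
=\int_\Omega\big(\rho u\cdot\pd_tw+(\rho u\otimes u-2\mu D(u)):\nabla w\big)dx+\int_\Gamma\lj F\cdot w\rj\,d\Gamma .
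$$
The bulk integral is $O(\cN(w))$. On the interface,
$$\lj F\cdot w\rj=\lj F\rj\cdot(P_\Gamma w+V_w\nu)+j_w\lj F\cdot\nu/\rho\rj,$$
and \eqref{interface} shows that
\begin{align*}
\lj F\rj&=\sigma(\theta)H\nu+\sigma'(\theta)\nabla_\Gamma\theta,\\
\lj F\cdot\nu/\rho\rj&=\lj1/\rho\rj jV+\lj1/2\rho^2\rj j^2-\gamma j-\lj\psi(\theta)\rj .
\end{align*}
By (K) and \eqref{theta}, replacing $\theta$ by $\bar\theta$ in $\sigma(\theta)$ and $\psi(\theta)$ costs $O(\cN(w))$. The constant $\lj\psi(\bar\theta)\rj$ then drops out, since $\int_\Gamma j_w\,d\Gamma=0$ by the divergence theorem in both phases. The terms containing $\nabla_\Gamma\theta$, $\gamma j$, $jV$ or $j^2$ are $O(\cN(w))$ by \eqref{diss} and Lemmas \ref{flux} and \ref{korn}.
\end{proof}

\noindent
{\bf 2.} Our test fields are obtained by cutting off a $C^1$-field $v$ along a part of $\Gamma$. If $|v|+|\nabla v|\le C$ and $|\pd_tv|_2\le C\delta$, then \eqref{trace} and Lemma \ref{korn} imply for such a truncation ${\bf1}_Uv$ that
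\begin{equation}\label{cut}
\cN({\bf1}_Uv)\le C\big(\delta|v|_{H^1(\Omega)}+\delta^2\big).
\end{equation}
It remains to remove the tangential jump.

Let $S(t)=\{x_n=f(t,x'):x'\in B'\}$ be a patch of $\Gamma(t)$ depending continuously on $t$. Then $f$ and $\nabla f$ are of class $C^1$ in $(t,x')$, and $|\pd_tf|_{L_2(B')}\le C|V|_\Gamma\le C\delta$. Fix $\tau_0\in(0,1]$. Suppose that the strip
$$Q(t)=\{x'\in B',\ 0<f(t,x')-x_n<\tau_0\}$$
lies in $\Omega$, and that $\Gamma(t)\cap Q(t)$ is contained in at most $N$ graphs over $B'$ of slope at most $1$. These graphs may be arbitrarily close to $S(t)$.

\begin{lem}\label{corrector}
Let $\xi(t,x)$ be a $C^1$-field defined near $S(t)$, which vanishes at the points of $S(t)$ with ${\rm dist}(x',\pd B')\le2\tau_0^{3/4}$. Assume that
$$|\xi|+|\nabla\xi|\le C_0\ \text{ on }S(t),\qquad |\pd_t\xi|_{L_2(S(t))}\le C_0\delta .$$
Then there is a field $Z=Z[\xi]$ which vanishes outside $\overline{Q(t)}$, is continuous and divergence free off $S(t)$, and has trace $P_\Gamma\xi$ on $S(t)$ from below. It has the regularity required of admissible fields, and
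\begin{gather*}
|Z|_{C^{3/4}(\overline{Q(t)})}\le C,\qquad |Z|_2\le C|\xi|_{L_2(S(t))},\\
\cN(Z)\le C\big(\delta|\xi|_{H^1(S(t))}+\delta^2\big).
\end{gather*}
Here $C$ depends only on $C_0$, $\tau_0$, $N$ and the solution.
\end{lem}
\begin{proof}
Let $b(t,x')\in\R^{n-1}$ be the horizontal part of $P_\Gamma\xi$ at $(x',f(t,x'))$, extended by zero. Then $P_\Gamma\xi=(b,b\cdot\nabla f)$, and $b=A(\nabla f)\xi$ with a smooth matrix function $A$. We have
\begin{equation}\label{b}
|b|_{W^1_\infty}\le C,\qquad |b|_{H^1}\le C|\xi|_{H^1(S(t))},\qquad |\pd_tb|_{H^{-1}(\R^{n-1})}\le C\delta .
\end{equation}
The first two bounds follow from $|\nabla^2f|\le C$. For the third, write
$$\pd_tb=A(\nabla f)(\pd_t\xi+\pd_tf\,\pd_n\xi)+\big(A'(\nabla f)\nabla\pd_tf\big)\xi .$$
The first term is $O(\delta)$ in $L_2$. In the second, $\nabla\pd_tf$ is multiplied by a compactly supported function which is bounded in $W^1_\infty$, so it is $O(\delta)$ in $H^{-1}$.

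Let $k_s$ be a radial mollifier on $\R^{n-1}$ supported in the ball of radius $s$, and let $\chi\in C_c^\infty([0,\tau_0))$ equal $1$ near $0$. Set
$$B(t,\tau,\cdot)=\chi(\tau)\,\tau\,k_s*b(t,\cdot),\qquad s=\tau^{3/4}.$$
Note that $\tau\pd_\tau=\frac34s\pd_s$, and that $s\pd_sk_s$ and $(s\pd_s)^2k_s$ are dilates of fixed test functions with mean zero. Hence, for $q\in\{2,\infty\}$ and with norms taken in $x'$,
\begin{equation}\label{B}
\begin{aligned}
|B|_{L_q}+|\nabla_{\tau,x'}B|_{L_q}&\le C|b|_{L_q},\\
|\nabla^2_{\tau,x'}B|_{L_q}&\le C\tau^{-1/4}|b|_{W^1_q},\\
|\pd_\tau\pd_tB|_{L_2}&\le C\tau^{-3/4}|\pd_tb|_{H^{-1}} .
\end{aligned}
\end{equation}
The scale $s$ is chosen so that the second bound is square integrable in $\tau$ and the third is integrable. At $\tau=0$ we have $B=0$, $\nabla_{x'}B=0$ and $\pd_\tau B=b$.

In $Q(t)$ put $\tau=f(t,x')-x_n$ and $\beta(t,x)=B(t,\tau,x')$, and define
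$$Z=(-\pd_n\beta,\ \dv_{x'}\beta)=(\pd_\tau B,\ \nabla f\cdot\pd_\tau B+\dv_{x'}B).$$
This field is divergence free and has the required trace. Since $\pd_tb$ and $\nabla\pd_tf$ are continuous, $\pd_tZ=O(\tau^{-1/4})$ locally in time. On each level set of $\tau$, \eqref{B} gives
$$|Z|_{L_q}\le C|b|_{L_q},\qquad |\nabla Z|_{L_q}\le C\tau^{-1/4}|b|_{W^1_q}.$$
This proves the H\"older bound, the bound for $|Z|_2$, and $|\nabla Z|_2\le C|b|_{H^1}$. Integration in $\tau$ shows that $\sup_\tau|Z|$ has norm at most $C|b|_{H^1}$ in $L_2(B')$, which bounds the traces of $Z$ on $\Gamma$. Applying Lemma \ref{korn} to the level sets of $\tau$, we also get $\int|u|^2|\nabla Z|\,dx\le C\delta^2$.

It remains to treat the time derivative. Let $\dot\beta=\pd_t\beta=\pd_tB+\pd_tf\,\pd_\tau B$. By \eqref{b} and \eqref{B},
\begin{equation}\label{betadot}
|\pd_n\dot\beta(\tau,\cdot)|_{L_2(B')}\le C\tau^{-3/4}\delta,\qquad\text{hence}\quad
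\big|\sup_\tau|\dot\beta|\big|_{L_2(B')}\le C\delta .
\end{equation}
With $u=(u',u_n)$ we have in $Q(t)\setminus\Gamma(t)$ the identity
$$
u\cdot\pd_tZ=\dv\big(u_n\dot\beta,\ u'\cdot\dot\beta\big)-\dot\beta\cdot(\nabla_{x'}u_n+\pd_nu')-2u'\cdot\pd_n\dot\beta .
$$
The middle term contains only entries of $D(u)$. We multiply by $\rho$ and integrate over each phase to obtain
$$
\Big|\int_\Omega\rho u\cdot\pd_tZ\,dx\Big|\le
C\int_{\Gamma\cap\overline Q}u^*|\dot\beta|\,d\Gamma+C\int_Q\big(|D(u)||\dot\beta|+|u||\pd_n\dot\beta|\big)dx .
$$
All terms are $O(\delta^2)$ by \eqref{diss}, \eqref{betadot} and Lemma \ref{korn}; for the last one the lemma is again applied to the level sets of $\tau$.
\end{proof}

The field $Z(t)$ depends only on $\tau_0$, the direction $e_n$, and the data at time $t$. It does not depend on the choice of $B'$ or of the origin.

\section{Asymptotic Shape of the Interface}
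Let $t_i\to\infty$ and $J_i=[t_i,t_i+1]$. By \eqref{apriori}, $\int_{J_i}(\delta+\delta^2)\,dt\to0$. We pass to subsequences without changing notation.

\medskip\noindent
{\bf 1.} The interface hardly moves during $J_i$. Take a patch at some time $s\in J_i$, over a closed ball of fixed radius and with slope at most $1/2$. By the implicit function theorem it continues, forward and backward in time, as a graph $f(t,\cdot)$ in $\Gamma(t)$ as long as its slope stays below $1$. During this time $|\nabla^2f|\le C$ and $|f(t)-f(s)|_{L_2}\le C\int_{J_i}\delta\,dt$. By interpolation,
$$|f(t)-f(s)|_{C^1}\le\eps_i,\qquad \eps_i\to0 .$$
So for large $i$ the patch continues through all of $J_i$. In particular, each point of $\Gamma(t)$, $t\in J_i$, lies on a continuous curve $J_i\ni s\mapsto q(s)\in\Gamma(s)$ of diameter at most $2\eps_i$.

\medskip\noindent
{\bf 2.} We use the compactness theorem of Langer \cite{La} and Breuning \cite[Theorem 1.1]{Br}. It says that closed connected hypersurfaces in a bounded set, with uniformly bounded area and second fundamental form, subconverge in $C^1$ to an immersion after reparametrization over a fixed manifold. We apply it to the components $\Gamma_1(t_i),\dots,\Gamma_m(t_i)$. This gives a closed manifold $M$ with components $M_1,\dots,M_m$, and embeddings $X_i:M\to\R^n$ with $X_i(M_k)=\Gamma_k(t_i)$ which converge in $C^1$ to an immersion $X$. We may assume that $\nu\circ X_i$ converges as well.

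Let $y\in X(M)$ have $N$ preimages. The corresponding tangent planes coincide, since a transversal self-intersection of $X$ would persist for $X_i$. Choose coordinates with origin $y$ in which this plane is horizontal. If $y\in\pd\Omega$, the plane is tangent to $\pd\Omega$, and we let $e_n$ be the outer normal of $\Omega$. Put $\cC=B'_r\times(-r,r)$. For small $r$, large $i$ and all $t\in J_i$, the set $\Gamma(t)\cap\cC$ consists of $N$ patches
$$f^i_1(t,\cdot)<\dots<f^i_N(t,\cdot)\quad\text{over }B_r',\qquad |f^i_\ell|\le r/4 .$$
Indeed, at time $t_i$ such a description holds in the cylinder of twice the size, with small slopes, because $X_i\to X$ in $C^1$. These graphs continue through $J_i$ by Step 1. A curve $q(s)$ which meets $\cC$ starts on one of them, and the set of times at which it lies on that graph is open and closed. So no other part of $\Gamma(t)$ enters $\cC$. By the choice of $e_n$, the points of $\cC$ below any of the graphs belong to $\Omega$.

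The functions $f^i_\ell(t,\cdot)$ converge in $C^1$, uniformly for $t\in J_i$, to functions $f_\ell\in W^2_\infty(B'_r)$ which describe $X$. Their mean curvatures
$$H^i_\ell=\pm\dv\big(\nabla f^i_\ell/(1+|\nabla f^i_\ell|^2)^{1/2}\big)$$
are bounded, and hence converge weakly$^*$ to the mean curvature $H_\ell$ of $f_\ell$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{weakH}
\sup_{t\in J_i}\Big|\int_{B'_r}(H^i_\ell-H_\ell)\varphi^i\,dx'\Big|\to0
\quad\text{if }\ \sup_i\sup_{t\in J_i}|\varphi^i(t)|_{C^{3/4}}<\infty .
\end{equation}

We combine this with the following consequence of Proposition \ref{weak}. Let $w^i$ be admissible on $J_i$, with $|w^i|_\infty\le C$ and $\cN(w^i)\le C(\delta+\delta^2)$. Then for $a\in\R$,
\begin{equation}\label{test}
\sup_{t\in J_i}\Big|\int_{\Gamma(t)}HV_{w^i}\,d\Gamma-a\Big|\to0\quad\text{implies}\quad a=0 .
\end{equation}
To see this, test the estimate of the proposition with $\zeta(t-t_i)$, where $0\le\zeta\in C_c^1(0,1)$ and $\zeta\ne0$. Then integrate by parts in $t$, and use $|u|_2\le C\delta$ and $c\le\sigma(\bar\theta)\le C$.

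\medskip\noindent
{\bf 3.} We show by induction on $\ell$ that $H_\ell$ is constant on $B'_r$. Assume this for the graphs below the $\ell$-th one. Let $\beta_0\in C_c^\infty(B'_r)^{n-1}$, and let $\chi_0\in C_c^\infty(-r,r)$ equal $1$ on $[-r/2,r/2]$. Define
$$
v=\big(-\chi_0'(x_n)\beta_0,\ \chi_0(x_n)\dv\beta_0\big),\qquad
w^i={\bf1}_{\cC\cap\{x_n<f^i_\ell\}}\,v-Z[v].
$$
Here $Z[v]$ is the field of Lemma \ref{corrector} for the $\ell$-th graph, with a small $\tau_0$ independent of $i$. The field $w^i$ is admissible and bounded, and $\cN(w^i)\le C(\delta+\delta^2)$ by that lemma and \eqref{cut}.

The graphs above the $\ell$-th one do not contribute to $\int HV_{w^i}$. Across each graph below it, $w^i$ is continuous, so that $V_{w^i}\,d\Gamma=w^i\cdot\nu\,d\Gamma=\varphi^i\,dx'$. The density $\varphi^i$ is bounded in $C^{3/4}$, and its integral vanishes by the divergence theorem. By \eqref{weakH} and the induction hypothesis, these contributions tend to zero. On the $\ell$-th graph,
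$$V_{w^i}\,d\Gamma=\pm(\rho_-/\lj\rho\rj)\dv\beta_0\,dx',$$
where $\rho_-$ is the density just below it. Now \eqref{test} gives $\int H_\ell\dv\beta_0\,dx'=0$, so $H_\ell$ is constant.

By elliptic regularity the $f_\ell$ are smooth. Thus $X$ is a smooth immersion, in its graph charts, with constant mean curvature on each $M_k$.

\medskip\noindent
{\bf 4.} Alexandrov's theorem cannot be quoted directly, since $X$ is not yet known to be an embedding on $M_k$. However, the proof of Montiel and Ros \cite{MR} applies. Let $O_i$ be the bounded region enclosed by $\Gamma_k(t_i)$, and let $\tilde\nu$ be the limit on $M_k$ of the outer normals of $O_i$. Let $\lambda_1,\dots,\lambda_{n-1}$ be the principal curvatures of $X$, with the sign for which $\lambda=\sum\lambda_\alpha=\dv_M\tilde\nu$. The divergence theorem and Minkowski's formula give
$$
\mathsf v:=\lim|O_i|=\frac1n\int_{M_k}X\cdot\tilde\nu,\qquad (n-1)|M_k|=n\lambda\mathsf v .
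$$
In particular the constant $\lambda$ is positive.

Let $O$ be the set of points outside $X(M_k)$ which belong to infinitely many $O_i$. By Fatou's lemma $|O|\ge\mathsf v$. For $x\in O$, take nearest points on $\Gamma_k(t_i)$ and pass to the limit. This gives $x=X(q)-s\tilde\nu(q)$ for some $q\in M_k$, where $s={\rm dist}(x,X(M_k))$. Hence $s\lambda_{\max}(q)\le1$. By the area formula and the inequality of the arithmetic and geometric means,
\begin{align*}
\mathsf v\le|O|&\le\int_{M_k}\int_0^{1/\lambda_{\max}}\prod_\alpha(1-s\lambda_\alpha)\,ds\\
&\le|M_k|\int_0^{(n-1)/\lambda}\Big(1-\frac{s\lambda}{n-1}\Big)^{n-1}ds=\frac{(n-1)|M_k|}{n\lambda}=\mathsf v .
\end{align*}
Equality forces $\lambda_\alpha=\lambda/(n-1)$ for all $\alpha$. So $X|_{M_k}$ is a covering of a round sphere of radius $(n-1)/\lambda\ge1/K$. The number $\mathsf v$ equals the volume of the corresponding ball times the degree of the covering. As $O$ lies in this ball, the degree is one, and $X|_{M_k}$ is a diffeomorphism onto the sphere.

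\medskip\noindent
{\bf 5.} Suppose that a component $G(t)$ of $\Omega_1(t)$ has disconnected boundary; this property does not depend on $t$. Let $\Gamma_a(t)$ be its outer boundary component and $\Gamma_b(t)$ an inner one. Let $r_a,r_b$ be the radii of the limit spheres, and let $y_b$ be the center of the second. For large $i$ and $t\in J_i$, the ball $B_{r_b/2}(y_b)$ lies in the region enclosed by $\Gamma_b(t)$, and hence outside $G(t)$. Choose a smooth field $v$ which equals $(x-y_b)/|x-y_b|^n$ outside this ball. Its flux in direction $\nu$ is $|\Sp|$ through $\Gamma_a$, $-|\Sp|$ through $\Gamma_b$, and zero through the other components of $\pd G$. Here $\Sp$ is the unit sphere of $\R^n$.

Cover $X(M)$ by finitely many cylinders as in Step 2, and take a subordinate smooth partition of unity $(\chi_\alpha)$ near $X(M)$. For each cylinder, and each graph in it which belongs to $\pd G$, form $Z[\chi_\alpha v]$. Subtract this field from ${\bf1}_Gv$ if $G$ lies just below the graph, and add it otherwise. The result $w^i$ is admissible and satisfies the bounds needed for \eqref{test}.

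Each corrector is tangential on its own graph and has zero flux through the other graphs. By \eqref{weakH} and Step 3, it does not contribute to the limit of $\int HV_{w^i}$. The field ${\bf1}_Gv$ contributes $-(\rho_1/\lj\rho\rj)\int_{\pd G}Hv\cdot\nu$. The limit curvatures are $-(n-1)/r_a$ on $\Gamma_a$ and $(n-1)/r_b$ on $\Gamma_b$. Therefore
$$
\int_\Gamma HV_{w^i}\,d\Gamma\to\frac{\rho_1}{\lj\rho\rj}(n-1)|\Sp|\Big(\frac1{r_a}+\frac1{r_b}\Big)\ne0
$$
uniformly on $J_i$, which contradicts \eqref{test}.

\medskip\noindent
{\bf 6.} The sequence $(t_i)$ was arbitrary, so we have proved the following; the $C^2$-bound in it comes from (K).

\begin{prop}\label{shape}
The set $\Omega_1(t)$ has $m$ components $G_k(t)$, and $\pd G_k(t)=\Gamma_k(t)$. Let $x_k(t)$ be the barycenter of $G_k(t)$, and let $R_k(t)$ be the radius of a ball with the same volume. There is $t_0$ such that for $t\ge t_0$
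$$
\Gamma_k(t)=\{x_k(t)+R_k(t)(1+h_k(t,\omega))\omega:\ \omega\in\Sp\},
$$
with $c\le R_k\le C$ and $|h_k|_{C^2(\Sp)}\le C$. Moreover, $|h_k(t)|_{C^1(\Sp)}\to0$ as $t\to\infty$.
\end{prop}

\section{Exponential Convergence}
Define $R_*$ and $A_*$ by
$$m|\Sp|R_*^n/n=|\Omega_1(0)|,\qquad A_*=m|\Sp|R_*^{n-1}.$$
For a constant temperature $\vartheta$ let
$$
{\sf e}(\vartheta)=\rho_1|\Omega_1|\epsilon_1(\vartheta)+\rho_2|\Omega_2|\epsilon_2(\vartheta)+A_*\epsilon_\Gamma(\vartheta).
$$
This is the energy of a state of rest with $m$ equal balls, and ${\sf e}'>0$.

\begin{thm}\label{main}
Let $n\ge2$, $p>n+2$, $\rho_1\ne\rho_2$, and assume {\bf a)} and {\bf b)}. Let $(u,\theta,\Gamma)$ be a global solution of \eqref{bulk}, \eqref{interface} which satisfies {\rm(iii)}, {\rm(K)} and {\rm(U)}. Then there is a unique $\theta_\infty\in[\theta_-,\theta_+]$ with ${\sf e}(\theta_\infty)={\sf E}$, and there are pairwise disjoint open balls $B_{R_*}(x_k^\infty)\subset\Omega$, $k=1,\dots,m$, with the following property.

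For large $t$ the $k$-th component of $\Omega_1(t)$ is the region enclosed by a normal graph over $\pd B_{R_*}(x_k^\infty)$, with height $\tilde h_k(t)$. For each $\alpha\in(0,1)$ there are $c,C>0$ such that
$$
|u(t)|_2+|\theta(t)-\theta_\infty|_2+|\theta(t)-\theta_\infty|_\Gamma+\sum_{k=1}^m|\tilde h_k(t)|_{C^{1+\alpha}}\le Ce^{-ct}.
$$
\end{thm}

\begin{proof}
We use the notation of Proposition \ref{shape} and work on $[t_0,\infty)$, increasing $t_0$ when necessary. Put
$$
a_k=\frac{n-1}{R_k}-\frac1m\sum_{\ell=1}^m\frac{n-1}{R_\ell},\qquad
\|h\|^2=\sum_k|h_k|^2_{H^1(\Sp)},\qquad Y=\|h\|^2+|a|^2 .
$$
The function $Y$ is bounded.

\medskip\noindent
{\bf 1.} We begin with expansions for nearly spherical sets, of the kind used in \cite{Fu} and \cite{JMPS}. The time derivatives of $|G_k|$ and $\int_{G_k}x\,dx$ are $\int_{\Gamma_k}V$ and $\int_{\Gamma_k}xV$. Also, $V$ is the normal component of the time derivative of the parametrization of $\Gamma_k$. By Lemma \ref{korn},
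\begin{equation}\label{speed}
|\dot x_k|+|\dot R_k|+|\pd_th_k|_{L_2(\Sp)}\le C\delta .
\end{equation}
The definitions of $R_k$ and $x_k$ say that $\int_\Sp(1+h_k)^n=|\Sp|$ and $\int_\Sp(1+h_k)^{n+1}\omega=0$. Hence
\begin{equation}\label{modes}
\Big|\int_\Sp h_k\,d\omega\Big|+\Big|\int_\Sp h_k\,\omega\,d\omega\Big|\le C|h_k|^2_{L_2(\Sp)} .
\end{equation}
With $W=((1+h_k)^2+|\nabla_\Sp h_k|^2)^{1/2}$, area and mean curvature of $\Gamma_k$ are given by
$$
|\Gamma_k|=R_k^{n-1}\int_\Sp(1+h_k)^{n-2}W\,d\omega,\qquad
-R_kH=\frac{n-1}W-\frac1{1+h_k}\dv_\Sp\frac{\nabla_\Sp h_k}W .
$$
By \eqref{modes}, $|\Gamma_k|=|\Sp|R_k^{n-1}+O(\|h\|^2)$. Since $\sum R_k^n=mR_*^n$, the number $R_*$ lies between the smallest and the largest $R_k$, so $|R_k-R_*|\le C|a|$. The same constraint removes the linear term in the expansion of $\sum R_k^{n-1}$ in the variables $R_k^n$. Thus
\begin{equation}\label{area}
\big||\Gamma(t)|-A_*\big|\le CY .
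\end{equation}

For $\varphi\in H^1(\Sp)$, an integration by parts gives
\begin{equation}\label{linH}
\begin{aligned}
-\int_\Sp(R_kH+n-1)\varphi\,d\omega={}&\int_\Sp\big(\nabla_\Sp h_k\cdot\nabla_\Sp\varphi-(n-1)h_k\varphi\big)d\omega\\
&+O\big(|h_k|_{C^1}|h_k|_{H^1}|\varphi|_{H^1}\big).
\end{aligned}
\end{equation}
Let $\varphi_k$ be $h_k$ minus its mean. By \eqref{modes}, the spherical harmonics of degree $0$ and $1$ in $h_k$ are quadratically small. On the higher ones, $-\Delta_\Sp\ge2n$. As $h_k\to0$ in $C^1$, we conclude that
\begin{equation}\label{coercive}
-\int_\Sp H\varphi_k\,d\omega\ge c|h_k|^2_{H^1(\Sp)} .
\end{equation}

\medskip\noindent
{\bf 2.} We need correctors for a whole drop. Fix a smooth partition of unity $(\chi_\alpha)$ on $\Sp$, subordinate to small caps with centers $e^\alpha$. Write $x=x_k(t)+r\omega$. The part of $\Gamma_k(t)$ over the $\alpha$-th cap lies well inside a patch of radius about $R_k/2$ with vertical direction $e^\alpha$. For a small fixed $\tau_0$, the strip below this patch lies in $G_k(t)$. Put
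$$Z_k[v]=\sum_\alpha Z[\chi_\alpha(\omega)v].$$
The base balls can be kept fixed on short time intervals, and the fields do not depend on their choice. Hence $Z_k[v]$ is defined on $[t_0,\infty)$, is supported in $\overline{G_k(t)}$, and has inner trace $P_\Gamma v$. Suppose that $|v|+|\nabla v|\le C$ and $|\pd_tv|_{L_2(\Gamma_k)}\le C\delta$. Then Lemma \ref{corrector} and \eqref{speed} yield
\begin{equation}\label{Zk}
|Z_k[v]|_2\le C|v|_{L_2(\Gamma_k)},\qquad \cN(Z_k[v])\le C\big(\delta|v|_{H^1(\Gamma_k)}+\delta^2\big).
\end{equation}

\medskip\noindent
{\bf 3.} The first test field acts on the shapes of the drops. Let $R_->0$ be a lower bound for all $R_k$, and let $\chi(r)$ be smooth, with $\chi=0$ for $r\le R_-/4$ and $\chi=1$ for $r\ge R_-/2$. The field
$$
v_k=\chi(r)r^{1-n}\varphi_k(\omega)\,\omega-\chi'(r)r^{2-n}\nabla_\Sp\Delta_\Sp^{-1}\varphi_k(\omega)
$$
is divergence free, and $v_k\cdot\nu\,d\Gamma=\varphi_k\,d\omega$ on $\Gamma_k$. By elliptic regularity on $\Sp$ and \eqref{speed}, it is bounded in $C^1$, and
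$$
|v_k|_{H^1(\Omega)}+|v_k|_{H^1(\Gamma_k)}\le C\|h\|,\qquad |\pd_tv_k|_2+|\pd_tv_k|_{L_2(\Gamma_k)}\le C\delta .
$$
The field
$$w'=\frac{\lj\rho\rj}{\rho_1}\sum_k\big({\bf1}_{G_k}v_k-Z_k[v_k]\big)$$
is admissible. It vanishes in $\Omega_2$, so the distances between the drops play no role. Since $V_{w'}=-v_k\cdot\nu$ on $\Gamma_k$, \eqref{coercive} gives
\begin{equation}\label{w1}
\int_\Gamma HV_{w'}\,d\Gamma\ge c\|h\|^2 .
\end{equation}

The second test field exchanges volume between the drops. Let $\mathcal B$ be Bogovskii's operator for the fixed domain $\Omega$. It is a linear right inverse of the divergence, which maps functions in $C_c^\infty(\Omega)$ with mean zero to $C_c^\infty(\Omega)^n$ and is bounded from $H^1_q$ to $H^2_q$ for $1<q<\infty$; see \cite[Section III.3]{Ga}. Fix $\zeta\in C_c^\infty(B_{R_-/2}(0))$ with integral $1$. As $\sum a_k=0$, we may set
$$
v_0=\mathcal B\Big(\sum_ka_k\,\zeta(\cdot-x_k)\Big),\qquad
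w''=-\frac{\lj\rho\rj}{\rho_2}\Big({\bf1}_{\Omega_2}v_0+\sum_kZ_k[v_0]\Big).
$$
Taking $q>n$ and using \eqref{speed}, we see that $|v_0|_{C^1}\le C|a|$ and $|\pd_tv_0|_\infty\le C\delta$. The field $w''$ is admissible, and $V_{w''}=-v_0\cdot\nu$. Write $v_0\cdot\nu\,d\Gamma=\tilde\varphi_k\,d\omega$ on $\Gamma_k$. Then $\int_\Sp\tilde\varphi_k=a_k$, and $|\tilde\varphi_k|_{H^1(\Sp)}\le C|a|$ because $h_k$ is bounded in $C^2$. Now \eqref{linH} gives
\begin{equation}\label{w2}
\int_\Gamma HV_{w''}\,d\Gamma\ge\sum_k\frac{n-1}{R_k}a_k-C|a|\,\|h\|=|a|^2-C|a|\,\|h\| .
\end{equation}

Let $w=w'+\eps_0w''$ with a small fixed $\eps_0>0$. By \eqref{w1}, \eqref{w2}, \eqref{cut} and \eqref{Zk},
$$
\int_\Gamma HV_w\,d\Gamma\ge cY,\qquad |w|_2\le CY^{1/2},\qquad \cN(w)\le C(\delta Y^{1/2}+\delta^2).
$$
For ${\sf I}(t)=\int_\Omega\rho u\cdot w\,dx$, Proposition \ref{weak} and Young's inequality therefore yield
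\begin{equation}\label{I}
\dot{\sf I}\ge cY-C\delta^2,\qquad |{\sf I}|\le C|u|_2\,Y^{1/2}.
\end{equation}
By \eqref{apriori}, ${\sf I}$ is bounded, and so $\int_{t_0}^\infty(\delta^2+Y)\,dt<\infty$. In particular,
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\,(\delta^2+Y)=0 .
\end{equation}

\medskip\noindent
{\bf 4.} From \eqref{theta}, \eqref{area} and $|u|_2^2\le C|u|_2\le C\delta$ we obtain
$$|{\sf e}(\bar\theta)-{\sf E}|\le C(\delta+Y).$$
By \eqref{liminf}, ${\sf E}={\sf e}(\theta_\infty)$ for some $\theta_\infty\in[\theta_-,\theta_+]$. Since ${\sf e}'\ge c$ on this interval, $\theta_\infty$ is unique, and
\begin{equation}\label{thetainf}
|\theta-\theta_\infty|_2^2+|\theta-\theta_\infty|_\Gamma^2\le C(\delta^2+Y).
\end{equation}
Define
$$
{\sf F}(t)={\sf E}-\theta_\infty\Phi(t)-\int_\Omega\rho\psi(\theta_\infty)\,dx-\sigma(\theta_\infty)A_* .
$$
The integral does not depend on $t$, so $\dot{\sf F}=-\theta_\infty\delta^2$. We may write
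\begin{equation}\label{F}
{\sf F}=\int_\Omega\rho\big(|u|^2/2+g(\theta)\big)dx+\int_\Gamma g_\Gamma(\theta)\,d\Gamma+\sigma(\theta_\infty)(|\Gamma|-A_*),
\end{equation}
where $g=\epsilon-\theta_\infty\eta-\psi(\theta_\infty)$ and $g_\Gamma=\epsilon_\Gamma-\theta_\infty\eta_\Gamma-\sigma(\theta_\infty)$. These functions vanish at $\theta_\infty$, and their derivatives are $\kappa(\theta)(1-\theta_\infty/\theta)$ and $\kappa_\Gamma(\theta)(1-\theta_\infty/\theta)$. So both are comparable to $(\theta-\theta_\infty)^2$ on $[\theta_-,\theta_+]$. By Lemma \ref{korn}, \eqref{area}, \eqref{I} and \eqref{thetainf},
\begin{equation}\label{FI}
|{\sf F}|+|{\sf I}|\le C(\delta^2+Y).
\end{equation}

For small $\eps>0$, the function ${\sf G}={\sf F}-\eps{\sf I}$ satisfies
$$\dot{\sf G}\le-c(\delta^2+Y).$$
Both ${\sf F}$ and ${\sf G}$ are nonincreasing, and they tend to zero by \eqref{liminf} and \eqref{FI}. Hence both are nonnegative along the solution, although the last term in \eqref{F} has no sign if $m\ge2$. Now \eqref{FI} gives $\dot{\sf G}\le-c{\sf G}$, and therefore
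\begin{equation}\label{decay}
\int_t^\infty(\delta^2+Y)\,ds\le C{\sf G}(t)\le Ce^{-ct},\qquad
{\sf F}(t)=\theta_\infty\int_t^\infty\delta^2\,ds\le Ce^{-ct}.
\end{equation}

\medskip\noindent
{\bf 5.} Summing over unit intervals, we infer that $\int_t^\infty\delta\,ds\le Ce^{-ct/2}$. By \eqref{speed}, $x_k$ and $R_k$ converge exponentially, and so does $h_k$ in $L_2(\Sp)$. By \eqref{liminf}, the limits of $R_k$ and $h_k$ are $R_*$ and $0$. Let $x_k^\infty$ be the limit of $x_k$. The open balls $B_{R_*}(x_k^\infty)$ are disjoint and lie in $\Omega$, because each compact subset of the $k$-th ball is eventually contained in $G_k(t)$.

By interpolation with the $C^2$-bound, $h_k$ decays exponentially in $C^1$. So for large $t$, $\Gamma_k(t)$ is a normal graph over the limit sphere, with a height $\tilde h_k$ which is bounded in $C^2$ and decays exponentially in the maximum norm. Another interpolation gives the decay in $C^{1+\alpha}$. Finally, $Y$ decays exponentially, and the estimates for $u$ and $\theta$ follow from \eqref{area}, \eqref{F} and \eqref{decay}.
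\end{proof}

\section{Qualitative Behaviour of the Semiflow}
\subsection{Convergence in the State Manifold}
An equilibrium is {\em non-degenerate} if its closed balls are disjoint and lie in $\Omega$. Let $\Sigma$ be the interface of such an equilibrium, and put
$$X_{q,s}=W_q^{2s-2/q}(\Omega\setminus\Sigma)^{n+1}\times W_q^{2+s-2/q}(\Sigma).$$
After the Hanzawa transform over $\Sigma$, the topology of $\cSM$ near the equilibrium is that of $X_{p,1}$. We use the local theory with time weights, \cite[Corollary 3.4]{PSSW}. For $q>n+2$ and $1/2+(n+2)/2q<s\le1$, the transformed problem is locally well-posed for compatible data in $X_{q,s}$, with continuous dependence and instant regularization. Thus there is $\tau>0$ such that the state at time $\tau$ depends continuously, in $X_{q,1}$, on data near the equilibrium in $X_{q,s}$.

\begin{thm}\label{strong}
Let $n\ge2$, $p>n+2$, $\rho_1\ne\rho_2$, and assume {\bf a)} and {\bf b)}. For a solution of \eqref{bulk}, \eqref{interface}, with any number of interface components, the following are equivalent.
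\begin{itemize}
\item[(1)] Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold on $[0,t_*)$.
\item[(2)] The solution is global and converges in $\cSM$ to a non-degenerate equilibrium.
\item[(3)] The solution is global and converges in $\cSM$ to a non-degenerate equilibrium at an exponential rate.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (3) implies (2). That (2) implies (1), and that (1) implies $t_*=\infty$, is part of \cite[Theorem 6.2]{PSSW}.

Assume (1). Condition (ii) implies (K) and (U), so Theorem \ref{main} applies. By (ii) the limit spheres have distance at least $2r_0$ from each other and from $\pd\Omega$. Let $\Sigma$ be their union. For large $t$ let $z(t)$ be the triple $(u,\theta-\theta_\infty,\tilde h)$, transformed to the reference manifold $\Sigma$. By (i), $z(t)$ is bounded in $X_{p,1}$, and hence in $L_\infty$. By Theorem \ref{main} it decays exponentially in $L_2$, and hence in $L_p$.

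Fix $s\in(1/2+(n+2)/2p,1)$. Choose $q>p$ so close to $p$ that $X_{p,1}$ embeds compactly into $X_{q,s}$. Then $z(t)\to0$ in $X_{q,s}$. By the local theory and uniqueness, $z(t+\tau)\to0$ in $X_{q,1}$. Since $2/q<2/p$, there is $\eps>0$ such that $z(t)$ is eventually bounded in
$$W_p^{2-2/p+\eps}(\Omega\setminus\Sigma)^{n+1}\times W_p^{3-2/p+\eps}(\Sigma).$$
Interpolating between this space and $L_p$, we obtain $|z(t)|_{X_{p,1}}\le Ce^{-ct}$.
\end{proof}

\subsection{Solutions Which Must Degenerate}
Theorem \ref{main} also gives conditions on the initial state which rule out a regular evolution for all time. The numbers $m$, $R_*$ and $A_*$ are determined by $\Gamma(0)$.

\begin{cor}
Let $n\ge2$, $p>n+2$, $\rho_1\ne\rho_2$, and assume {\bf a)}, {\bf b)} and $\gamma>0$. Suppose that the initial state has one of the following properties.
\begin{itemize}
\item[(1)] Some component of $\Omega_1(0)$ is not diffeomorphic to a ball.
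\item[(2)] $\Omega$ does not contain $m$ disjoint open balls of radius $R_*$.
\item[(3)] ${\sf E}-\vartheta\Phi(0)<\int_\Omega\rho\psi(\vartheta)\,dx+\sigma(\vartheta)A_*$ for some $\vartheta\in(0,\theta_c)$.
\end{itemize}
Then $t_*<\infty$, or the curvature of $\Gamma(t)$ is unbounded, or $\inf\theta=0$, or $\sup\theta=\theta_c$.
\end{cor}
\begin{proof}
Otherwise Theorem \ref{main} applies. This excludes (2), and also (1), since the components keep their diffeomorphism type and are eventually star-shaped. As in \eqref{F},
$$
{\sf E}-\vartheta\Phi(0)\ge{\sf E}-\vartheta\Phi(t)\ge\int_\Omega\rho\psi(\vartheta)\,dx+\sigma(\vartheta)|\Gamma(t)| .
$$
Since $|\Gamma(t)|\to A_*$, (3) is excluded as well.
\end{proof}

Condition (3) is open in $\cSM$. It holds if the fluid is initially at rest at temperature $\vartheta$ and $\Omega_1(0)$ consists of balls whose radii are not all equal, for then $|\Gamma(0)|<A_*$. So each non-degenerate equilibrium with $m\ge2$ lies in the closure of an open set of data whose solutions degenerate.

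\begin{rem}
For the model of \cite{PSW13}, where $\sigma$ is constant and $\kappa_\Gamma=d_\Gamma=\gamma=0$, the Marangoni term is absent from Proposition \ref{weak} and $g_\Gamma=0$ in \eqref{F}. These are the only places in Sections 3--5 where $d_\Gamma>0$ and $\kappa_\Gamma>0$ were used, and $\epsilon_\Gamma=\sigma$ is still positive. Hence Theorem \ref{main} holds for that model under (ii) and (iii), without the term $|\theta-\theta_\infty|_\Gamma$.
\end{rem}

\begin{rem}
We do not know whether Theorem \ref{main} remains true without (K), or without (U). In the second case the obstacle is that the terms $j^2$ and $jV$ in Proposition \ref{weak} are no longer known to be controlled by the entropy production. The theorem allows the limit balls to touch; we do not claim that this happens for some solution.
\end{rem}

\end{document}
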